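\documentclass[prl,aps,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Slow oscillations of interlayer magnetoresistance for correlated
disorder and tilted magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The temperature-independent slow oscillations of the interlayer conductivity
of a quasi-two-dimensional metal are derived from the Kubo formula for any
tilt of the field and any angular distribution of impurity scattering, in the
self-consistent Born approximation with vertex corrections. When the warping
of the Fermi surface is large compared with the cyclotron energy, all
harmonics sum to a universal line shape whose amplitude follows from the
classical kinetic equation. No direct scattering between the extremal orbits
is needed: disorder that is smooth across the layers gives a relative
amplitude eight times that for point impurities with the same Dingle
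temperature. Near the Yamaji angles the oscillations can change sign as the
field is increased.
\end{abstract}

\maketitle

Quantum oscillations of magnetoresistance normally disappear once the
temperature exceeds a fraction of the cyclotron energy \cite{Shoe}. Layered
metals provide an exception. Their Fermi surface (FS) is a warped cylinder
with two extremal orbits, the belly and the neck, and their resistance has a
component at the difference of the two frequencies which escapes thermal
smearing. Kartsovnik {\it et al.} \cite{Kar} established this origin of the
slow oscillations in $\beta$-(BEDT-TTF)$_2$IBr$_2$ and explained them within a
relaxation-time model. The effect is related to the intersubband oscillations
of quantum wells \cite{MISO} and to the high-temperature oscillations
predicted for layered systems by Polyanovsky \cite{Pol}. It has since been
proposed as a measure of the interlayer coupling in tritellurides and cuprates
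\cite{Appl}, and a three-dimensional counterpart has been found in CoSi
\cite{Huber}.

The theory of the interlayer effect is narrower than its applications.
Grigoriev \cite{Gr03} confirmed the result of Ref.~\cite{Kar} by a Kubo
calculation in the self-consistent Born approximation (SCBA). That calculation
has three restrictions: point impurities, a field normal to the layers, and
second order in the Dingle factor. Later studies of the in-plane conductivity
\cite{MG18}, of the crossover to two dimensions \cite{M24} and of multiband
metals \cite{LK} also use point impurities. Disorder of finite range has been
treated for two-dimensional gases with one or two subbands
\cite{VA,Raichev,RMP}. A tilt of the field is usually allowed for by rescaling
the transfer integral, which was offered only as an approximation \cite{Gr03}.
The Kubo calculations for a tilted field in Ref.~\cite{GM} are of lowest order
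in the interlayer hopping and therefore contain no slow oscillations. To our
knowledge it has remained open how the effect depends on the kind of disorder,
and what its amplitude and sign are at a general angle.

In this Letter we remove all three restrictions. We reduce the
temperature-independent conductivity, to all orders in the Dingle factor, to a
kinetic equation on the FS. From it we obtain the general line shape of the
slow oscillations, Eq.~(\ref{shape}). We then give closed formulas, valid at
any ratio of the transfer integral to the cyclotron energy, for arbitrary
correlations between the layers in a normal field, Eq.~(\ref{normal}), and for
independently disordered layers in a tilted field, Eq.~(\ref{tilt2}).

We take the spectrum $p_\parallel^2/2m^*-2t\cos p_zd$, with $\hbar=k_B=1$. The
field $B$ is tilted by an angle $\theta$ from the layer normal in the $xz$
plane, so that $\omega_c=eB\cos\theta/m^*$. A point of the FS is specified by
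its azimuth $\varphi$ and by the label $k$ of its cyclotron orbit:
\[
p_zd=k-\kappa\cos\varphi,\qquad \kappa=k_Fd\tan\theta .
\]
The interlayer velocity is $v=v_0\sin(k-\kappa\cos\varphi)$ with $v_0=2td$.
Angular brackets denote the average $\int d\varphi\,dk/4\pi^2$, and $\oint$
the average over $\varphi$ alone. The disorder is a Gaussian random potential
with an axially symmetric correlator $C({\bf r})$, whose Fourier transform is
$C_{\bf q}$. The scattering probability between points 1 and 2 of the FS is
$W(1,2)=2\pi N_0C_{{\bf p}_1-{\bf p}_2}$, where $N_0=m^*/2\pi d$. We take $W$
to be smooth and to connect all orbits through some sequence of collisions.
The total rate $1/\tau=\langle W\rangle_2$ is the same at all points. Three
combinations will recur:
\[
u=\frac{2\pi\epsilon}{\omega_c},\qquad
\lambda=\frac{4\pi t}{\omega_c}J_0(\kappa),\qquad
R_D=e^{-\pi/\omega_c\tau},
\]
where $\epsilon$ is the electron energy and $J_\nu$ is a Bessel function.

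Two assumptions are made. First, we work to leading order for
$\epsilon_F\to\infty$ at fixed $t$, $\omega_c$, $\tau$, $\kappa$ and
temperature. Second, the range of $C({\bf r})$, projected along the field onto
the layers, is small compared with the magnetic length. This is the usual
condition for the SCBA in high Landau levels \cite{RS93,VA}. It admits both
small-angle scattering and correlations extending over many layers.

The mechanism can be anticipated as follows. The density of states (DoS)
oscillates mainly on the belly and on the neck, so each of these orbits acts as
a local perturbation of the collision integral. In a term containing both
perturbations the energy dependence of their phases can cancel. Such a term
arises if a single collision connects the two orbits, as in a quantum well. It
also arises if the distortion of the electron distribution created by one orbit
spreads over the FS and reaches the other. The second process needs no
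collisions between the extremal orbits themselves.

To make this quantitative, we note that $k=d(\Pi_z+\Pi_x\tan\theta)$ is
conserved modulo $2\pi$, where ${\bf\Pi}$ is the kinetic momentum. We represent
the Landau state $n\gg1$ by $e^{in\varphi}$. In the hopping term, and in any
translation $e^{i{\bf\Pi}\cdot{\bf r}}$ over the range of the disorder,
${\bf\Pi}$ then acts as multiplication by the FS momentum ${\bf p}(\varphi,k)$.
The Hamiltonian without disorder is
\begin{equation}
H_0=\omega_c\left(-i\partial_\varphi+\tfrac12\right)
-2t\cos(k-\kappa\cos\varphi).
\label{H0}
\end{equation}
For an operator $X$ commuting with magnetic translations, define its diagonal
$X_d(\varphi,k)=\sum_{nn'}X_{nn'}(k)e^{i(n-n')\varphi}$. Its trace per unit
volume is $N_0\omega_c\langle X_d\rangle$. Such an operator can be expanded as
$X=\int d{\bf r}\,X({\bf r})e^{-i{\bf\Pi}\cdot{\bf r}}$, and at short distances
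$X({\bf r})=N_0\omega_c\langle X_de^{i{\bf p}\cdot{\bf r}}\rangle$. An impurity
line drawn across $X$ multiplies $X({\bf r})$ by $C({\bf r})$. It therefore
turns $X$ into multiplication by a function on the FS:
\begin{equation}
X\;\to\;\frac{\omega_c}{2\pi}\langle W(1,2)X_d(2)\rangle_2 .
\label{line}
\end{equation}

In particular, the self-energy $\Sigma$ is a function of $\varphi$ and $k$. Its
smooth real part, due to states far from the FS, is absorbed in the band
parameters. The $\varphi$-dependent parts of $\Sigma$ and of the hopping term
can be removed from the retarded Green's function $G^R$ by a transformation
$e^{i\chi(\varphi)}$ with periodic $\chi$, which leaves the diagonal unchanged.
Hence
\[
G^R_d=\sum_n\Big[\epsilon+2tJ_0(\kappa)\cos k-\oint\Sigma
-\omega_c(n+\tfrac12)\Big]^{-1}\equiv-\frac{i\pi}{\omega_c}\,g(k,\epsilon).
\]
Equation (\ref{line}) gives $\Sigma=-\frac i2\langle Wg\rangle_2$. Summing over
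$n$, we find
\begin{equation}
g=\frac{1-\zeta}{1+\zeta},\qquad
\zeta=\exp\Big[i(u+\lambda\cos k)
-\frac{\pi}{\omega_c}\oint\langle Wg\rangle_2\Big].
\label{g}
\end{equation}
The normalized DoS on the orbit $k$ is $\rho={\rm Re}\,g$.

The function $g$ is periodic in $u$ and analytic for ${\rm Im}\,u>0$. There
${\rm Re}\,g>0$, so that $|\zeta|\le e^{-{\rm Im}\,u}$ and $g\to1$ as
${\rm Im}\,u\to\infty$. Denoting the average over a period of $u$ by a bar, we
conclude that
\begin{equation}
\overline{g(k,\epsilon)}=1\qquad\mbox{for every }k.
\label{mean}
\end{equation}
Thus the DoS has no slow term at any order in $R_D$, which extends the
second-order observation of Refs.~\cite{Gr03,LK}. The argument is unchanged if
any real function of $\varphi$ and $k$ is added to $H_0$.

The conductivity is $\sigma_{zz}=\int d\epsilon\,(-n_F')\,\sigma(\epsilon)$,
where $n_F$ is the Fermi function. Including spin,
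$\sigma(\epsilon)=(e^2/\pi)\,{\rm Re}\,{\rm Tr}(vG^RvG^A-vG^RvG^R)$, with the
trace taken per unit volume and averaged over disorder. Every nonzero harmonic
of $\sigma(\epsilon)$ in $u$ acquires the Lifshitz-Kosevich temperature factor.
The slow oscillations are contained in the remaining part $\overline\sigma$,
which depends neither on temperature nor on the chemical potential or Zeeman
splitting. The $G^RG^R$ term, together with its vertex corrections, is the
derivative of ${\rm Tr}\,vG^R$ with respect to the strength of a perturbation
proportional to $v$. By Eq.~(\ref{mean}) it does not contribute to
$\overline\sigma$.

For the other term, put $X=G^RVG^A$. By Eq.~(\ref{line}) the ladder vertex is
the function $V=v+(\omega_c/2\pi)\langle WX_d\rangle_2$. We take the diagonal
of the identity
\[
(G^R)^{-1}X-X(G^A)^{-1}=VG^A-G^RV .
\]
Since $[H_0,X]_d=-i\omega_c\partial_\varphi X_d$, this gives
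$(\omega_c\partial_\varphi+\langle W\rho\rangle_2)X_d=2\pi\rho V/\omega_c$. The
substitution $X_d=2\pi\rho f/\omega_c$ leads to
\begin{gather}
L_\rho f\equiv\omega_c\partial_\varphi f
+\big\langle W(1,2)\rho(2)[f(1)-f(2)]\big\rangle_2=v,
\label{kin}\\
\overline\sigma=2e^2N_0\,\overline{\langle\rho vf\rangle}.
\label{sig}
\end{gather}
These equations hold for any $\lambda$, $\omega_c\tau$ and $\theta$. They are
the counterpart, for a warped cylinder in a tilted field, of the quantum
kinetic equation of a two-dimensional gas \cite{VA,RMP}. The operator $L_\rho$
annihilates only constants, and we invert it on functions odd under inversion.
If gaps open between the Landau bands, an infinitesimal damping must be kept in
Eq.~(\ref{kin}) until after the averaging.

We next isolate the quantum part of $\overline\sigma$. Write $\rho=1+\delta$,
and let $L$ be the classical operator, $L_\rho$ at $\rho=1$. Let $f_+=L^{-1}v$,
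and let $f_-$ be the same solution with the sign of $\omega_c\partial_\varphi$
reversed. The classical conductivity is
$\sigma_{\rm cl}=2e^2N_0\langle vf_+\rangle$. Define
\begin{equation}
S_\pm(1)=\big\langle W(1,2)\delta(2)[f_\pm(1)-f_\pm(2)]\big\rangle_2 .
\label{S}
\end{equation}
Then $L_\rho f_+=v+S_+$, and so $f=f_+-L_\rho^{-1}S_+$. With the weight $\rho$,
the transpose of $L_\rho$ is the operator with reversed rotation, and it maps
$f_-$ to $v+S_-$. Therefore
\[
\langle\rho vf\rangle=\langle\rho vf_+\rangle-\langle\rho f_-S_+\rangle
+\langle\rho S_-L_\rho^{-1}S_+\rangle .
\]
The terms linear in $\delta$ vanish on averaging by Eq.~(\ref{mean}), and we
are left with the exact relation
\begin{equation}
\frac{\overline\sigma}{\sigma_{\rm cl}}-1=
\frac{\overline{\langle\rho S_-L_\rho^{-1}S_+\rangle}
-\overline{\langle\delta f_-S_+\rangle}}{\langle vf_+\rangle}.
\label{exact}
\end{equation}
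Its first term describes the spreading of the distortion over the FS, and its
second term the direct collisions. To order $R_D^2$ one sets $\rho=1$ and
$L_\rho=L$ in the first term, and uses
\begin{equation}
\delta=-2R_D\cos(u+\lambda\cos k)
\label{delta1}
\end{equation}
everywhere else. Odd powers of $R_D$ average to zero, so the error is
$O(R_D^4)$.

For $|\lambda|\gg1$ no expansion in $R_D$ is needed. We keep $\kappa$,
$\omega_c\tau$ and $W$ fixed, and write $g-1=2\sum_{p\ge1}(-\zeta)^p$ with
\[
\zeta=R_De^{i(u+\lambda\cos k)-y(k)},\qquad
y=\frac{\pi}{\omega_c}\oint\langle W(g-1)\rangle_2 .
\]
By the stationary-phase estimate, the average of $\zeta^p$ with a smooth
function is $O(R_D^p|\lambda|^{-1/2})$ up to a power of $p$, as long as $y$ is
small and smooth. The equation for $y$ is therefore a contraction, and $y$ and
its derivatives are $O(|\lambda|^{-1/2})$. For any smooth $F$ it follows that
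\begin{gather*}
\langle\delta F\rangle=d_b\oint F_b+d_n\oint F_n+O(|\lambda|^{-1}),\\
d_{b,n}=\sum_{p\ge1}\frac{2(-R_D)^p}{\sqrt{2\pi p|\lambda|}}
\cos\Big[pu\pm\Big(p|\lambda|-\frac\pi4\Big)\Big].
\end{gather*}
Here $b$ and $n$ denote the belly and the neck, which lie at $k=0$ and $k=\pi$
for $\lambda>0$ and interchange for $\lambda<0$. The same estimate shows that
$S_\pm$ and $L_\rho-L$ are $O(|\lambda|^{-1/2})$ on smooth functions. Setting
$\rho=1$ and $L_\rho=L$ in Eq.~(\ref{exact}) thus costs only
$O(|\lambda|^{-3/2})$. What remains is a quadratic form in $d_b$ and $d_n$. Its
two diagonal coefficients are equal, because the shift $k\to k+\pi$ merely
reverses $v$. The required averages are
\[
\overline{d_b^2}=\overline{d_n^2}
=\sum_{p\ge1}\frac{R_D^{2p}}{\pi p|\lambda|},\qquad
\overline{d_bd_n}=\sum_{p\ge1}\frac{R_D^{2p}\sin2p|\lambda|}{\pi p|\lambda|}.
\]
Summing these series, we obtain our main result:
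\begin{equation}
\frac{\overline\sigma}{\sigma_{\rm cl}}=1+\frac{2}{\pi|\lambda|}
\left[{\cal A}\arctan\frac{R_D^2\sin2|\lambda|}{1-R_D^2\cos2\lambda}
-{\cal B}\ln(1-R_D^2)\right]+O(|\lambda|^{-3/2}),
\label{shape}
\end{equation}
where
\begin{equation}
{\cal A}=\frac{\langle S_-^bL^{-1}S_+^n\rangle
-\frac12\oint\!\oint W(b,n)\,[f_+(b)-f_+(n)][f_-(b)-f_-(n)]}
{\langle vf_+\rangle}.
\label{A}
\end{equation}
The source $S_\pm^b(1)=\oint W(1,b)[f_\pm(1)-f_\pm(b)]$ is Eq.~(\ref{S}) for a
unit weight placed on the belly, and $S_\pm^n$ is defined likewise. The
coefficient ${\cal B}$ is given by Eq.~(\ref{A}) with both points running
independently over the belly.

The logarithm in Eq.~(\ref{shape}) is a smooth correction to the background.
The arctangent describes the slow oscillations, at the known frequency
$F_{\rm slow}=4m^*t|J_0(\kappa)|/e\cos\theta$. They are sinusoidal for small
$R_D$ and approach a sawtooth as $R_D$ grows. At a given $\lambda$ and $R_D$,
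the angular distribution of the scattering and the direction of the field
affect them only through the single number ${\cal A}$, which is fixed by
classical transport. The leading slow term of Refs.~\cite{Kar,Gr03} is the
special case ${\cal A}=1$, $R_D\ll1$.

We now evaluate the effect in a normal field. The functions $f_\pm$ do not
depend on $\varphi$, so only the azimuthal average of $W$ enters:
$W(k-k')=\tau^{-1}\sum_jw_je^{ij(k-k')}$, with $w_0=1$. For a correlator that
factorizes into in-plane and interlayer parts, $w_j$ is the correlation
coefficient of the potentials in layers $j$ apart. Put $\psi_j=1-w_j$. Then
$Le^{ijk}=(\psi_j/\tau)e^{ijk}$ and $f_\pm=(v_0\tau/\psi_1)\sin k$.

We write Eq.~(\ref{delta1}) as the real part of
$-2R_De^{iu}\sum_ji^jJ_j(\lambda)e^{ijk}$. The corresponding Fourier amplitudes
of $S_\pm$ and of $\delta f_\pm$ are $R_Dv_0i^jA_j/\psi_1$ and
$2R_Dv_0\tau\,i^jjJ_j(\lambda)/\lambda\psi_1$, where
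\[
A_j=(\psi_j-\psi_{j-1})J_{j-1}(\lambda)+(\psi_j-\psi_{j+1})J_{j+1}(\lambda).
\]
Substitution in Eq.~(\ref{exact}) gives, for any $\lambda$,
\begin{equation}
\frac{\overline\sigma}{\sigma_{\rm cl}}=1+\frac{2R_D^2}{\psi_1}
\sum_{j\ge1}A_j\left[\frac{A_j}{\psi_j}-\frac{2j}{\lambda}J_j(\lambda)\right]
+O(R_D^4).
\label{normal}
\end{equation}
For point impurities $\psi_j=1$ at all $j\ne0$, and only $A_1=J_0(\lambda)$
survives. The correction is then $2R_D^2J_0(J_0-2J_1/\lambda)$, in agreement
with Ref.~\cite{Gr03}.

In Eq.~(\ref{A}) the direct term vanishes at $\theta=0$, since $f_\pm=0$ on
both extremal orbits. The sources are $S^b=W(k)f_+$ and $S^n=W(k-\pi)f_+$, and
their Fourier series give
\begin{equation}
{\cal A}=\frac1{\psi_1}\sum_{j\ge1}(-1)^{j-1}
\frac{(\psi_{j+1}-\psi_{j-1})^2}{\psi_j}.
\label{Anormal}
\end{equation}
Despite the alternating signs, ${\cal A}\ge0$ whenever $W(k)$ is nonincreasing
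on $0<k<\pi$. Indeed, on odd functions restricted to this interval
$\tau L=1-P$, where $P$ has the kernel $\tau[W(k-k')-W(k+k')]/2\pi\ge0$. The
eigenvalues $w_j$ of $P$ are less than unity in modulus, so
$L^{-1}=\tau\sum_{l\ge0}P^l$ preserves positivity. Both sources are nonnegative
on the interval, which proves the statement.

The size of ${\cal A}$ depends strongly on the interlayer correlations. For
exponential correlations, $w_j=c^{|j|}$, Eq.~(\ref{Anormal}) gives ${\cal A}=1$
at $c=0$ and ${\cal A}\to4\ln2$ at $c\to1$. For Gaussian correlations over many
layers, $\psi_j/\psi_1\to j^2$ and $A_j/\psi_1\to j(4J_j'-2J_j/\lambda)$. The
sum in Eq.~(\ref{normal}) is then evaluated with the identities
$\sum J_j^2=1$, $\sum J_j'^2=1/2$ and $\sum j^2J_j^2=\lambda^2/2$, taken over
all integers $j$, and their derivatives. The result is
\begin{equation}
\frac{\overline\sigma}{\sigma_{\rm cl}}=1+R_D^2\left\{6+\frac4{\lambda^2}
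-\left[4J_1(\lambda)+\frac{2J_0(\lambda)}{\lambda}\right]^2\right\}+O(R_D^4).
\label{smooth}
\end{equation}
At large $\lambda$ its oscillating part is $(16R_D^2/\pi\lambda)\sin2\lambda$,
that is, ${\cal A}=8$.

Equation (\ref{smooth}) can be checked independently. In this limit
Eq.~(\ref{kin}) becomes the diffusion equation
$-\psi_1\partial_k(\rho^2\partial_kf)=\tau\rho v$. Direct integration yields
\[
\frac{\overline\sigma}{\sigma_{\rm cl}}=\frac2{\lambda^2}\,
\overline{\left[\langle Y^2\rho^{-2}\rangle
-\langle Y\rho^{-2}\rangle^2/\langle\rho^{-2}\rangle\right]},
\qquad \partial_kY=-\lambda\rho\sin k .
\]
Expanding with $Y=\lambda\cos k-2R_D\sin(u+\lambda\cos k)$ reproduces
Eq.~(\ref{smooth}).

For such disorder the probability of a collision between the belly and the neck
is exponentially small. Nevertheless the relative amplitude is eight times
larger than for point impurities with the same $R_D$. This contrasts with two
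separate pockets, where the difference frequency vanishes together with the
scattering between them \cite{LK}. On a connected FS, diffusion through the
intermediate orbits is sufficient.

We turn to a tilted field, and let the layers be disordered independently, with
arbitrary correlations within each layer. Then $W$ depends only on
$\varphi-\varphi'$ and has harmonics
$s_\nu=\tau\langle W\cos\nu(\varphi-\varphi')\rangle_2$. The harmonics of the
velocity are $v_\nu=v_0J_\nu(\kappa)\sin(k-\nu\pi/2)$. With
$x=\nu\omega_c\tau$ and $\rho_j=\langle\rho\cos jk\rangle$, Eq.~(\ref{kin})
separates into
\[
(\rho_0+ix)f_\nu-s_\nu\langle\rho f_\nu\rangle=\tau v_\nu .
\]
Averaging this equation with $\rho$ determines $\langle\rho f_\nu\rangle$, which
is nonzero only for odd $\nu$ because $\rho$ is even in $k$. To all orders in
$R_D$ we find
\begin{equation}
\frac{\overline\sigma}{\sigma_0}=\sum_{\nu=-\infty}^{\infty}J_\nu^2(\kappa)\,
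{\rm Re}\,\overline{\left\{\frac{\rho_0-(-1)^\nu\rho_2}{\rho_0+ix}
+\frac{[1-(-1)^\nu]s_\nu\rho_1^2}
{(\rho_0+ix)[(1-s_\nu)\rho_0+ix]}\right\}},
\label{tilt1}
\end{equation}
where $\sigma_0=e^2N_0v_0^2\tau$. The second term is a vertex correction which
has no classical analogue and vanishes in a normal field. At $\rho=1$ we recover
the standard angular oscillations \cite{Yagi},
$\sigma_{\rm cl}=\sigma_0\sum_\nu J_\nu^2(\kappa)/(1+x^2)$.

By Eq.~(\ref{delta1}), $\rho_0-1=-2R_DJ_0(\lambda)\cos u$,
$\rho_1=2R_DJ_1(\lambda)\sin u$ and $\rho_2=2R_DJ_2(\lambda)\cos u$ to first
order. Hence, up to $O(R_D^4)$,
\begin{equation}
\frac{\overline\sigma-\sigma_{\rm cl}}{\sigma_0}=2R_D^2\sum_\nu J_\nu^2(\kappa)
\left[\alpha_\nu J_0^2(\lambda)-\beta_\nu J_0(\lambda)J_2(\lambda)
+\gamma_\nu J_1^2(\lambda)\right],
\label{tilt2}
\end{equation}
with
\[
\alpha_\nu=\frac{x^2(x^2-3)}{(1+x^2)^3},\quad
\beta_\nu=(-1)^\nu\frac{1-x^2}{(1+x^2)^2},\quad
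\gamma_\nu=\frac{[1-(-1)^\nu]s_\nu(1-s_\nu-x^2)}{(1+x^2)[(1-s_\nu)^2+x^2]},
\]
and $\gamma_0=0$. At large $|\lambda|$, both $J_0^2$ and $-J_0J_2$ tend to
$(1+\sin2|\lambda|)/\pi|\lambda|$, while $J_1^2$ tends to
$(1-\sin2|\lambda|)/\pi|\lambda|$. The amplitude in Eq.~(\ref{shape}) is
therefore
\begin{equation}
{\cal A}=\frac{\sum_\nu J_\nu^2(\kappa)(\alpha_\nu+\beta_\nu-\gamma_\nu)}
{\sum_\nu J_\nu^2(\kappa)/(1+x^2)} .
\label{Atilt}
\end{equation}

Rescaling $t\to tJ_0(\kappa)$ in the normal-field result would give
${\cal A}=1$ at all angles. Equation (\ref{Atilt}) reduces to this value when
the $\nu=0$ term dominates, but not near the Yamaji angles \cite{Yam}, where
$J_0(\kappa)$ vanishes. Consider point impurities, $s_{\nu\ne0}=0$. Then
$\alpha_\nu+\beta_\nu$ equals $(1-3x^2)/(1+x^2)^3$ for even $\nu$ and
$(2x^4-3x^2-1)/(1+x^2)^3$ for odd $\nu$. Let $\kappa$ be close to the first
zero, $2.405$, so that the $\nu=0$ term is negligible. For $t\gg\omega_c$ this
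is compatible with $|\lambda|\gg1$. Using
$J_{1,2,3}^2(2.405)\approx0.270,\ 0.186,\ 0.040$, we find
${\cal A}\approx-0.45$ at $\omega_c\tau=1$ and ${\cal A}\to1.7$ at
$\omega_c\tau\gg1$. The amplitude passes through zero at
$\omega_c\tau\approx1.4$, where the phase of the slow oscillations changes by
$\pi$.

A related sign change is known for the in-plane conductivity in a normal field
\cite{MG18}. It appears in the interlayer transport because, in a tilted field,
$v$ oscillates along the extremal orbits instead of vanishing on them. For the
mass $4.2m_e$ and the Dingle temperature $0.15$~K reported in Ref.~\cite{Kar},
$\omega_c\tau=1.4$ corresponds to roughly 4~T.

These results bear on the way the scattering rate is extracted from the slow
oscillations. In a tilted field ${\cal A}$ depends on $B$, so a Dingle plot
that assumes a constant prefactor is biased, especially near the Yamaji angles.
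Equation (\ref{shape}) offers an alternative. The ratio of the second slow
harmonic to the first is $R_D^2/2$, whatever the disorder correlator and the
angle. This ratio has relative corrections of order $|\lambda|^{-1/2}$, so it
is useful only for sufficiently large warping and away from the zeros of
${\cal A}$.

Finally, we note the limits of the calculation. It concerns static disorder in
the Born approximation and a circular in-plane FS, and it omits the inelastic
processes which eventually damp the slow oscillations. A quantitative fit to a
particular organic metal would require its actual FS and hopping vector, and
we have made no such fit.

In conclusion, we have obtained the slow oscillations of the interlayer
conductivity for correlated disorder and tilted fields, to all orders in the
Dingle factor. At large warping their line shape is universal, and their
amplitude measures how a disturbance of the electron distribution passes from
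one extremal orbit to the other. The amplitude is therefore sensitive to the
correlation of disorder between the layers. Its sign reversal near the Yamaji
angles can be looked for in field sweeps at a fixed orientation.

\end{document}
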